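\documentclass[11pt]{article}

\usepackage{bbm}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{xcolor}
\usepackage{tcolorbox}

\newcommand{\eee}{{\rm e}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\var}{{\rm Var}\,}
\newcommand{\1}{\mathbbm{1}}
\newtcolorbox{assume}{colback=green!5,colframe=green!40!black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the laws of the iterated and single logarithm for sums of independent indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the laws of the iterated and single logarithm which Buraczewski, Iksanov and Kotelnikova obtained for infinite sums of independent indicators increasing in time. The upper bound comes from one maximal inequality, proved by symmetrization, and a union bound. The lower bound comes from the ordinary central limit theorem. Neither chaining nor a change of measure is needed, and three assumptions of the original theorem turn out to be superfluous.
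\end{abstract}

\noindent Key words: independent indicators; law of the iterated logarithm; maximal inequality; symmetrization

\noindent 2020 Mathematics Subject Classification: Primary: 60F15; Secondary: 60E15, 60G50

\section{Main result}

This note offers a simple and self-contained proof of the law of the iterated logarithm (LIL) stated as Theorem 1.6 in \cite{BIK}. That theorem is the source of LILs for the infinite Ginibre point process and for Karlin's occupancy scheme.

For each $k\in\mn:=\{1,2,\ldots\}$, we are given a family of events $(A_k(t))_{t\geq 0}$, and these families are independent. The object of interest is $X(t):=\sum_{k\geq 1}\1_{A_k(t)}$. Its mean is assumed finite for all $t\geq 0$, so that
$$a(t):=\var X(t)\leq b(t):=\me X(t)<\infty.$$
Only some of the assumptions of \cite{BIK} will be needed. To ease comparison, we keep their labels.

\begin{assume}
(A1) $a(t)\to\infty$ as $t\to\infty$.
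\end{assume}

\begin{assume}
(A3) The number $\mu:=\inf\{p\geq 1: b(t)=O((a(t))^p)\text{ as }t\to\infty\}$ is finite. If $\mu=1$, then, for some $q\geq 0$ and some $\mathcal{L}$ slowly varying at $\infty$,
$$b(t)/a(t)=O\big((\log a(t))^q\mathcal{L}(\log a(t))\big),\quad t\to\infty.$$
\end{assume}

\begin{assume}
(A4) $A_k(s)\subseteq A_k(t)$ whenever $k\in\mn$ and $0<s<t$.
\end{assume}

The two regimes will be treated together with the help of the increasing function
$$h(v):=\begin{cases}(q+1)\log\log v, &\text{if }\mu=1,\\ (\mu-1)\log v, &\text{if }\mu>1.\end{cases}$$
Given $\gamma>0$, define $w_n$ and $\tau_n=\tau_n(\gamma)$, for large $n$, by
\begin{equation}\label{eq:tau}
h(w_n)=(1+\gamma)\log n\quad\text{and}\quad \tau_n:=\inf\{t>0: a(t)>w_n\}.
\end{equation}
Explicitly, $w_n=\exp(n^{(1+\gamma)/(q+1)})$ if $\mu=1$ and $w_n=n^{(1+\gamma)/(\mu-1)}$ if $\mu>1$, as in \cite{BIK}.

\begin{assume}
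(B2) For each $\varepsilon\in(0,1)$, there exist $\gamma\in(0,\varepsilon)$, $\varsigma\in[0,\varepsilon)$ and pairwise disjoint sets $R_n\subseteq\mn$, defined for large $n$, such that
$$\var\Big(\sum_{k\in R_n}\1_{A_k(\tau_n(\gamma))}\Big)~\sim~(1-\varsigma)\,a(\tau_n(\gamma)),\quad n\to\infty.$$
\end{assume}

\begin{thm}\label{thm:main}
Suppose (A1), (A3), (A4) and (B2). Then, almost surely (a.s.),
$$\limsup_{t\to\infty}\frac{X(t)-b(t)}{(2a(t)h(a(t)))^{1/2}}=1\quad\text{and}\quad \liminf_{t\to\infty}\frac{X(t)-b(t)}{(2a(t)h(a(t)))^{1/2}}=-1.$$
\end{thm}

The proof occupies Section \ref{sec:proofs}.

\begin{rem}
Theorem \ref{thm:main} contains Theorem 1.6 of \cite{BIK}. Indeed, the latter assumes (A1), (A3), (A4) and one of two conditions called (B2.1) and (B2.2). These provide sets $R_n=R_\varsigma(\tau_n(\gamma))$ as in (B2) for all small $\gamma>0$, the first with any small $\varsigma>0$ and the second with $\varsigma=0$. The following further assumptions of \cite{BIK} are not used here:
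\begin{itemize}
\item (A2), asymptotic equivalence of $a$ to a nondecreasing function;
\item (A5), existence of certain partitions of the time axis, on whose cells the increments of $b$ are bounded from above and below;
\item (B1), eventual continuity of $a$ or a comparison of $a(t-1)$ with $a(t)$.
\end{itemize}
In the case $\mu=1$, we also dispense with a similar regularity condition on $b$ and with the minimality of $q$.
\end{rem}

\section{A brief overview of related work}

The upper bound is proved in \cite{BIK} by first working along a sparse sequence of times and then filling each gap with the finer partition supplied by (A5). The maximum over that partition is controlled, following Lai and Wei \cite{LaiWei}, by Rosenthal's inequality and the chaining-type inequality of Longnecker and Serfling \cite{LS}. One more estimate is required inside the cells. The lower bound rests on an exponential change of measure, a central limit theorem under the new measure and a separate a.s.\ bound for the indices outside $R_n$.

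Iksanov and Kotelnikova \cite{IK} adapted this scheme to certain nonmonotone families of events, which we do not consider. Applications to decoupled renewal processes can be found in \cite{DFI}. We are not aware of an earlier proof which follows a different route.

From \cite{BIK} we retain the classical exponential bound at a fixed time and the splitting of $X(\tau_n)$ according to $R_n$, which is dictated by (B2). Our other devices also have a history. Symmetrization was applied to empirical distribution functions of non-identically distributed variables by Marcus and Zinn \cite{MZ}, who deduced bounded LILs; see also Lemma 6.3 in \cite{LT}. It loses a constant factor, but in Lemma \ref{lem:max} it only acts on a small increment, where the loss is harmless. Lemma \ref{lem:lower} is a form of Kolmogorov's lower exponential bound \cite{Kol}, and we derive it from the central limit theorem by the blocking argument of de Acosta \cite{Acosta}. Lemma \ref{lem:bc} is in the spirit of a lemma of Baum, Katz and Stratton \cite{BKS}.

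The gain comes from the way these pieces fit together. The maximal inequality holds on an arbitrary set of times. We may therefore group the times by the values of $a$ and $b$ and simply count the groups, without any grid or regularity. In the lower bound, Lemma \ref{lem:bc} reduces the treatment of the indices outside $R_n$ to Chebyshev's inequality. The only estimate of $a(\tau_n)$ that is then needed follows from the disjointness of the sets $R_n$.

\section{Proof of the main result}\label{sec:proofs}

\subsection{Auxiliary results}

Write $\eta_k(t):=\1_{A_k(t)}-\mmp(A_k(t))$ and $X^\ast(t):=X(t)-b(t)=\sum_{k\geq 1}\eta_k(t)$, and let $\Phi$ be the standard normal distribution function. Two textbook facts will be used.

\smallskip
\noindent {\sc L\'evy's inequality}. A simple symmetric random walk $(S_j)_{j\geq 0}$ with $S_0=0$ satisfies $\mmp\{\max_{j\leq n}|S_j|>y\}\leq 2\mmp\{|S_n|>y\}$ for all $n\geq 0$ and $y\in\mr$.

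\smallskip
\noindent {\sc Central limit theorem}. If each $V_n$ is a sum of independent centered variables with values in $[-1,1]$, and $\var V_n$ is finite and tends to $\infty$, then $V_n/(\var V_n)^{1/2}$ converges in distribution to the standard normal law. This is a case of Lindeberg's theorem. Infinite sums are allowed, as is seen by discarding a tail of variance at most $1$.

\smallskip
The first lemma says that, on a set where $b$ varies little in comparison with $a$, the supremum of $|X^\ast|$ obeys nearly the same tail bound as a single value.

\begin{lemma}\label{lem:max}
Suppose (A4). Let $\varepsilon\in(0,1)$, $v>0$ and $T\subseteq(0,\infty)$ be a nonempty set such that
$$a(t)\leq v\quad\text{and}\quad |b(t)-b(s)|\leq \varepsilon^2v/8\quad\text{for all }s,t\in T.$$
Then, for $0<x\leq\varepsilon v$,
$$\mmp\Big\{\sup_{t\in T}|X^\ast(t)|>(1+\varepsilon)x\Big\}\leq 6\exp\Big(-\frac{(1-\varepsilon)x^2}{2v}\Big).$$
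\end{lemma}
\begin{proof}
In Steps 1 and 2, $T$ consists of finitely many points $t_0<\ldots<t_m$.

\smallskip
\noindent {\sc Step 1: the first point}. Put $\theta:=x/v\leq\varepsilon$. Since $\eee^u\leq 1+u+(1+\varepsilon)u^2/2$ for $|u|\leq\varepsilon$,
$$\me\eee^{\pm\theta X^\ast(t_0)}\leq\prod_{k\geq 1}\big(1+(1+\varepsilon)\theta^2\me(\eta_k(t_0))^2/2\big)\leq\eee^{(1+\varepsilon)\theta^2v/2}.$$
Hence, by Markov's inequality,
\begin{equation}\label{eq:point}
\mmp\{|X^\ast(t_0)|>x\}\leq 2\eee^{-(1-\varepsilon)x^2/(2v)}.
\end{equation}

\noindent {\sc Step 2: the increments}. Put $M:=\max_{i\leq m}|X^\ast(t_i)-X^\ast(t_0)|$ and $\lambda:=x/(\varepsilon v)\leq 1$. The vectors $U_k:=(\1_{A_k(t_i)\setminus A_k(t_0)})_{0\leq i\leq m}$ are independent. Exactly $N:=X(t_m)-X(t_0)$ of them are nonzero, and $\me N\leq\varepsilon^2v/8$. Let $(U_k')$ be an independent copy of $(U_k)$, and let $(r_k)$ be independent uniform signs, independent of both. The function $\Psi(y):=\exp(\lambda\max_i|y_i|)$ is even and convex on $\mr^{m+1}$. Using in turn Jensen's inequality, the symmetry of $U_k-U_k'$ and $2\Psi(y-y')\leq\Psi(2y)+\Psi(2y')$, we obtain
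$$\me\eee^{\lambda M}\leq\me\Psi\Big(\sum_k(U_k-U_k')\Big)=\me\Psi\Big(\sum_kr_k(U_k-U_k')\Big)\leq\me\Psi\Big(2\sum_kr_kU_k\Big).$$

Now condition on $(U_k)$. By (A4), each nonzero $U_k$ consists of zeros followed by ones. List these vectors in the order of the position of their first one, breaking ties by $k$. The partial sums $S_0,\ldots,S_N$ of the corresponding signs form a simple symmetric random walk, and every coordinate of $\sum_kr_kU_k$ is one of these partial sums. By L\'evy's inequality and $\cosh u\leq 1+u^2$ for $|u|\leq 2$,
$$\me\Big[\Psi\Big(2\sum_kr_kU_k\Big)\,\Big|\,(U_k)\Big]\leq 2\me\big[\eee^{2\lambda|S_N|}\,\big|\,(U_k)\big]\leq 4(\cosh 2\lambda)^N\leq 4(1+4\lambda^2)^N.$$
Consequently,
$$\me\eee^{\lambda M}\leq 4\prod_{k\geq 1}\big(1+4\lambda^2\mmp\{U_k\neq 0\}\big)\leq 4\eee^{4\lambda^2\me N}\leq 4\eee^{x^2/(2v)}.$$
As $\lambda\varepsilon x=x^2/v$, Markov's inequality gives $\mmp\{M>\varepsilon x\}\leq 4\eee^{-x^2/(2v)}$. Together with \eqref{eq:point}, this proves the lemma for finite $T$.

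\smallskip
\noindent {\sc Step 3: arbitrary $T$}. Countable sets are covered by monotone convergence. In general, take a countable dense subset $D$ of $T$ containing the (countably many) points of $T$ which are discontinuities of $b$ or are isolated in $T$ from at least one side. Each $t\in T\setminus D$ is a continuity point of $b$ and a limit of points of $D$ from both sides. Since $X$ is nondecreasing, it follows that $\sup_T|X^\ast|=\sup_D|X^\ast|$ a.s.
\end{proof}

The remaining two lemmas serve the lower bound.

\begin{lemma}\label{lem:lower}
Let each $W_n$ be a finite or infinite sum of independent centered variables with values in $[-1,1]$, and $\sigma_n^2:=\var W_n<\infty$. If $x_n\to\infty$ and $x_n=o(\sigma_n)$, then
$$\liminf_{n\to\infty}x_n^{-2}\log\mmp\{W_n>x_n\sigma_n\}\geq-1/2.$$
\end{lemma}
\begin{proof}
Fix $z>0$ and put $m_n:=\lceil(x_n/z)^2\rceil$, so that $\sigma_n^2/m_n\to\infty$. Split $W_n$ into $m_n$ blocks of consecutive terms, cutting where the accumulated variance first reaches $i\sigma_n^2/m_n$, $1\leq i<m_n$. The block sums are independent, and their variances differ from $\sigma_n^2/m_n$ by at most $1$. Let $p_n$ be the minimum, over the blocks, of the probability that the block sum exceeds $z\sigma_nm_n^{-1/2}$. The central limit theorem, applied to the minimizing blocks, shows that $p_n\to 1-\Phi(z)$. If all the block sums exceed this level, then $W_n>z\sigma_nm_n^{1/2}\geq x_n\sigma_n$. Thus,
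$$x_n^{-2}\log\mmp\{W_n>x_n\sigma_n\}\geq x_n^{-2}m_n\log p_n~\to~z^{-2}\log(1-\Phi(z)),\quad n\to\infty.$$
The limit tends to $-1/2$ as $z\to\infty$.
\end{proof}

\begin{lemma}\label{lem:bc}
Let $E_1,E_2,\ldots$ be independent events with $\sum_n\mmp(E_n)=\infty$. For each $n$, let $G_n$ be an event independent of $E_n$. If $\mmp(G_n)\to 1$, then a.s.\ $E_n\cap G_n$ occurs infinitely often.
\end{lemma}
\begin{proof}
Given $K,l\in\mn$, choose $m\geq l$ such that $K\leq\sum_{n=l}^m\mmp(E_n)\leq K+1$. Then
$$\mmp\Big(\bigcup_{n\geq l}(E_n\cap G_n)\Big)\geq\mmp\Big(\bigcup_{n=l}^mE_n\Big)-\sum_{n=l}^m\mmp(E_n)\mmp(G_n^c)\geq 1-\eee^{-K}-(K+1)\sup_{n\geq l}\mmp(G_n^c).$$
Let $l\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\varphi(v):=(2vh(v))^{1/2}$ for $v>\eee$. We state the two halves of the theorem separately.

\begin{assertion}\label{prop:upper}
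Suppose (A1), (A3) and (A4). Then $\limsup_{t\to\infty}|X^\ast(t)|/\varphi(a(t))\leq 1$ a.s.
\end{assertion}

\begin{assertion}\label{prop:lower}
Suppose (A1), (A3), (A4) and (B2). Then, for either choice of sign, $\limsup_{t\to\infty}(\pm X^\ast(t))/\varphi(a(t))\geq 1$ a.s.
\end{assertion}

In both proofs we use that $a$ is bounded on bounded subsets of $(0,\infty)$, because $a\leq b$ and $b$ is nondecreasing. In other words, $a$ takes large values only at large times.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $\varepsilon\in(0,1)$ and put
$$v_n:=(1+\varepsilon)^n\quad\text{and}\quad T_n:=\{t>0: v_{n-1}<a(t)\leq v_n\}.$$
Empty sets $T_n$ are ignored. By (A3) and, if $\mu=1$, the bound $\mathcal{L}(y)=O(y^\varepsilon)$,
$$\sup_{t\in T_n}b(t)=O(J_nv_n),\quad\text{where}\quad J_n:=\begin{cases}n^{q+\varepsilon}, &\text{if }\mu=1,\\ v_n^{(1+\varepsilon)(\mu-1)}, &\text{if }\mu>1.\end{cases}$$
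Sorting the points $t\in T_n$ by the integer part of $8b(t)/(\varepsilon^2v_n)$, we split $T_n$ into $O(J_n)$ sets, each of which satisfies the assumptions of Lemma \ref{lem:max} with $v=v_n$.

Put $c:=((1+2\varepsilon)/(1-\varepsilon))^{1/2}$. Since $\varphi(v_n)=o(v_n)$, the lemma applies with $x=c\varphi(v_n)$ for large $n$, and a union bound gives
$$\mmp\Big\{\sup_{t\in T_n}|X^\ast(t)|>(1+\varepsilon)c\varphi(v_n)\Big\}=O\big(J_n\eee^{-(1+2\varepsilon)h(v_n)}\big).$$
The right-hand side is $O(n^{-1-\varepsilon})$ if $\mu=1$ and $O(v_n^{-\varepsilon(\mu-1)})$ if $\mu>1$, hence summable. By (A1), each large $t$ lies in some $T_n$, with $n\to\infty$ as $t\to\infty$, and then $\varphi(a(t))\geq\varphi(v_{n-1})\sim(1+\varepsilon)^{-1/2}\varphi(v_n)$. The Borel--Cantelli lemma now yields
$$\limsup_{t\to\infty}\frac{|X^\ast(t)|}{\varphi(a(t))}\leq(1+\varepsilon)^{3/2}c\quad\text{a.s.}$$
It remains to let $\varepsilon\to 0$ along a sequence.
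\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $\gamma$, $\varsigma$ and $(R_n)$ as in (B2), and consider only large $n$. Since $\tau_n\to\infty$, both $a_n:=a(\tau_n)$ and $h_n:=h(a_n)$ tend to $\infty$. Write
$$X^\ast(\tau_n)=W_n+Z_n,\quad\text{where}\quad W_n:=\sum_{k\in R_n}\eta_k(\tau_n),$$
so that $\sigma_n^2:=\var W_n\sim(1-\varsigma)a_n$.

We may assume that $\varsigma<1/2$. Two disjoint sets of indices cannot each carry more than half of the variance at the same time. Hence $\tau_n\neq\tau_{n+1}$, that is, $\tau_n<\tau_{n+1}$. By \eqref{eq:tau}, this forces $a_n\leq w_{n+1}$, or equivalently
\begin{equation}\label{eq:hn}
h_n\leq(1+\gamma)\log(n+1).
\end{equation}

Put $x_n:=(2h_n/(1+2\gamma))^{1/2}$ and
$$E_n:=\{W_n>x_n\sigma_n\},\qquad G_n:=\{|Z_n|\leq a_n^{1/2}h_n^{1/4}\}.$$
The events $E_n$ are independent because the sets $R_n$ are disjoint. The event $G_n$ only involves indices outside $R_n$, so it is independent of $E_n$. Chebyshev's inequality gives $\mmp(G_n^c)\leq h_n^{-1/2}\to 0$. Since $x_n\to\infty$ and $x_n=o(\sigma_n)$, Lemma \ref{lem:lower} and \eqref{eq:hn} give, for large $n$,
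$$\mmp(E_n)\geq\exp\Big(-\frac{(1+o(1))h_n}{1+2\gamma}\Big)\geq\exp\Big(-\frac{h_n}{1+\gamma}\Big)\geq\frac{1}{n+1}.$$
By Lemma \ref{lem:bc}, a.s.\ $E_n\cap G_n$ occurs infinitely often. Therefore
$$\limsup_{n\to\infty}\frac{X^\ast(\tau_n)}{\varphi(a_n)}\geq\lim_{n\to\infty}\frac{x_n\sigma_n-a_n^{1/2}h_n^{1/4}}{(2a_nh_n)^{1/2}}=\Big(\frac{1-\varsigma}{1+2\gamma}\Big)^{1/2}\quad\text{a.s.}$$
By (B2), $\gamma$ and $\varsigma$ can be taken arbitrarily small, which proves the claim for $X^\ast$. Replacing $\eta_k$ with $-\eta_k$ proves it for $-X^\ast$.
\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower} together prove Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Acosta} A. de Acosta, \textit{A new proof of the Hartman--Wintner law of the iterated logarithm}. Ann. Probab. \textbf{11} (1983), 270--276.

\bibitem{BKS} L.~E. Baum, M. Katz and H.~H. Stratton, \textit{Strong laws for ruled sums}. Ann. Math. Statist. \textbf{42} (1971), 625--629.

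\bibitem{BIK} D. Buraczewski, A. Iksanov and V. Kotelnikova, \textit{Laws of the iterated and single logarithm for sums of independent indicators, with applications to the Ginibre point process and Karlin's occupancy scheme}. Stochastic Process. Appl. (2025); arXiv:2306.15027.

\bibitem{DFI} C. Dong, I. Feshchenko and A. Iksanov, \textit{Limit theorems for decoupled renewal processes}. Preprint (2025), arXiv:2510.22847.

\bibitem{IK} A. Iksanov and V. Kotelnikova, \textit{A law of the iterated logarithm for small counts in Karlin's occupancy scheme}. Mod. Stoch. Theory Appl. (2024); arXiv:2310.06087.

\bibitem{Kol} A. Kolmogoroff, \textit{\"Uber das Gesetz des iterierten Logarithmus}. Math. Ann. \textbf{101} (1929), 126--135.

\bibitem{LaiWei} T.~L. Lai and C.~Z. Wei, \textit{A law of the iterated logarithm for double arrays of independent random variables with applications to regression and time series models}. Ann. Probab. \textbf{10} (1982), 320--335.

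\bibitem{LT} M. Ledoux and M. Talagrand, \textit{Probability in Banach spaces}. Springer, 1991.

\bibitem{LS} M. Longnecker and R.~J. Serfling, \textit{General moment and probability inequalities for the maximum partial sum}. Acta Math. Acad. Sci. Hungar. \textbf{30} (1977), 129--133.

\bibitem{MZ} M.~B. Marcus and J. Zinn, \textit{The bounded law of the iterated logarithm for the weighted empirical distribution process in the non-i.i.d.\ case}. Ann. Probab. \textbf{12} (1984), 335--360.

\end{thebibliography}

\end{document}
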